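\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Orb}{\mathcal O}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\gC}{\lie g^{\C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Moment Maps and HyperK\"ahler Potentials]{Moment Maps and
HyperK\"ahler Potentials\\ in Cohomogeneity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kobak and Swann determined the invariant hyperK\"ahler metrics with
  K\"ahler potential on the nilpotent orbits of cohomogeneity two.  We give
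  a short proof of their theorem.  The second complex structure is the
  $\bar\partial$-derivative of the real moment map, and equivariance of this
  map gives most of that derivative without calculation.  One argument
  covers all simple groups other than~$G_2$.  For~$G_2$, two quadratic
  equations replace a second-order system obtained by computer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Let $G$ be a compact simple Lie group.  Kronheimer~\cite{Kronheimer} used
Nahm's equations to put a $G$-invariant hyperK\"ahler metric on each
nilpotent orbit of~$G^{\C}$, and Swann~\cite{Swann} showed that one function
serves as K\"ahler potential for all of its complex structures.  These
results do not say what the function is, nor which other invariant
hyperK\"ahler metrics the orbit carries.

For orbits on which $G$ has cohomogeneity two, Kobak \& Swann~\cite{KS}
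found this hyperK\"ahler potential, and classified the compatible invariant
metrics having a K\"ahler potential.  They write the potential as a function
of two invariant polynomials, differentiate twice to obtain a candidate~$J$
for the second complex structure, and impose $J^2=-1$.  This is supported by
normal forms, obtained from Morse theory and an inspection of each simple Lie
algebra, and by a list of branching rules.  For~$G_2$, the differential
equations are derived with \textsc{Maple}~\cite{KS-G2}.
Villumsen~\cite{Villumsen} carried the same method over to cohomogeneity
three.

Several of the potentials are accessible in other ways.  Biquard \&
Gauduchon~\cite{BG} obtain some as limits from semi-simple orbits of
symmetric type, and Mykytyuk~\cite{Mykytyuk} uses strongly orthogonal roots
to study the related structures on cotangent bundles of Hermitian symmetric
spaces.  For classical groups there are finite-dimensional
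quotients~\cite{KS-quotients}, and uniqueness results for hyperK\"ahler
potentials are given in \cite{Brylinski,KS-quotients}.  As far as we know,
however, the full classification has been proved only in~\cite{KS}.

The purpose of this paper is to give a simpler proof.  We keep from~\cite{KS}
the criterion $J^2=-1$ and the points at which it is tested, but take the
real moment map~$\mu$ as the unknown.  Then $J=\bar\partial\mu$, and
equivariance gives
\begin{equation*}
  J[X,A^*]=-[\mu,A]\qquad\text{whenever}\quad[A,X]=0.
\end{equation*}
This identity takes the place of the general formula for~$J$.  Unless
$G=G_2$, it reduces the problem to three scalar conditions, and shows that
their solutions give positive definite metrics.  For~$G_2$ it yields one
quadratic equation in the first derivatives of the potential, and a dimension
count yields another.  The normal forms come from a nearest-point argument
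that does not depend on the Lie algebra.  Thus the Morse theory, the
branching rules and the computer are no longer needed.  Beyond textbook facts
on roots and nilpotent orbits~\cite{CM}, we quote two results, both also used
in~\cite{KS}: Hitchin's integrability lemma, and Dancer \& Swann's list of
the orbits of cohomogeneity two.

Some of the tools are borrowed.  The dimension count rests on the fact that
complex moment maps are holomorphic~\cite{HKLR}, which underlies the twistor
approach to metrics on adjoint orbits in \cite{Bielawski,BF}.  The
nearest-point argument is the usual one for polar
representations~\cite{Dadok}.  Lemma~\ref{lem:Euler} is a version of an
argument in \cite{Brylinski,KS-quotients}.  For existence in the case
of~$G_2$ we use the relation with $\lie{so}(7)$ studied by Levasseur \&
Smith~\cite{LS}.  This is one of the shared orbits of Brylinski \&
Kostant~\cite{BK}, whose relevance to potentials is pointed out
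in~\cite{KS}.

\section{Preliminaries}
\label{sec:preliminaries}
\subsection{HyperK\"ahler Structures}
\label{sec:hK}
Let $(M,I,\omega_c)$ be a complex symplectic manifold.  A hyperK\"ahler
structure $(g,I,J,K)$, with K\"ahler forms $\omega_I=g(\cdot,I\cdot)$, etc.,
is \emph{compatible} if $\omega_J+i\omega_K=\omega_c$.  A \emph{K\"ahler
potential} for it is a smooth real function~$\rho$ with
$\omega_I=-i\partial\bar\partial\rho=-\frac12dId\rho$, where
$Id\rho=-d\rho\circ I$.  It is a \emph{hyperK\"ahler potential} if also
$\omega_J=-\frac12dJd\rho$ and $\omega_K=-\frac12dKd\rho$.  If a compact
group preserves the structure, averaging makes either kind of potential
invariant.

Conversely, any smooth real function~$\rho$ defines a symmetric form~$g$ and
an anti-linear endomorphism~$J$ by
\begin{equation}
  \label{eq:gJ}
  g(v,w)=2\re\sum\frac{\partial^2\rho}{\partial z_j\partial\bar z_l}\,
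  w_j\bar v_l=\re\omega_c(Jv,w).
\end{equation}
Then \emph{$\rho$ is a K\"ahler potential for a compatible hyperK\"ahler
structure if and only if $g$ is positive definite and $J^2=-1$}.  Necessity
is clear.  If $J^2=-1$, then \eqref{eq:gJ} shows that $J$ preserves~$g$ and
that $\omega_J+i\omega_K=\omega_c$ for $K=IJ$.  So the three two-forms are
closed, which implies that the structure is hyperK\"ahler
\cite[Lemma~6.8]{Hitchin}.

\subsection{Lie Algebras and Orbits}
\label{sec:Lie}
Throughout, $G$ is compact, connected and simple.  Write $(\cdot,\cdot)$ for
the Killing form of~$\gC$, and $A\mapsto A^*$ for the anti-linear map equal
to~$-1$ on~$\g$, so that $[A,B]^*=[B^*,A^*]$.  We call $A$ \emph{Hermitian}
if $A^*=A$, and give $\gC$ the Euclidean inner product $\re(A,B^*)$.

Fix a maximal torus of~$G$.  Root vectors $e_\gamma$ are scaled so that
$f_\gamma=e_\gamma^*$ and $h_\gamma=[e_\gamma,f_\gamma]$ satisfy
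$\gamma(h_\gamma)=2$.  Then $(h_\gamma,H)=\gamma(H)|e_\gamma|^2$ for $H$ in
the Cartan subalgebra.  Define $k>0$ by
\begin{equation}
  \label{eq:k}
  |e_\gamma|^2=4k^2\qquad\text{for long roots $\gamma$.}
\end{equation}
As $|e_\gamma|^2=2/(\gamma,\gamma)$, the number $2k^2$ is the dual Coxeter
number of~$\g$.

The tangent space to a nilpotent orbit $\Orb\subset\gC$ at~$X$ is $[\gC,X]$.
The complex structure~$I$ is multiplication by~$i$, and compatibility will
always refer to the Kirillov-Kostant-Souriau form
\begin{equation*}
  \omega_c(v,[B,X])=(v,B).
\end{equation*}
The answers will be expressed in the $G$-invariant functions
\begin{equation*}
  \eta_1(X)=|X|^2\quad\text{and}\quad\eta_2(X)=\bigl|[X,X^*]\bigr|^2.
\end{equation*}
These normalisations agree with those of~\cite{KS}.

\section{Potentials and Moment Maps}
\label{sec:moment}
Let $\rho$ be a smooth $G$-invariant real function on a nilpotent
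orbit~$\Orb$, with $g$ and~$J$ as in~\eqref{eq:gJ}.  Thus
\begin{equation}
  \label{eq:g}
  g(v,[B,X])=\re(Jv,B).
\end{equation}
Define $\mu\colon\Orb\to\gC$ by
\begin{equation}
  \label{eq:mu}
  (\mu(X),B)=2\,\partial\rho([B,X]),\qquad B\in\gC.
\end{equation}
This map is $G$-equivariant.  Its values are Hermitian, since the real part
$d\rho([B,X])$ of~\eqref{eq:mu} vanishes for $B\in\g$.  Up to a constant
factor, $\mu$ is the moment map of~$\omega_I$.  At a given point~$X$ we
abbreviate $\mu(X)$ to~$\mu$, and put
\begin{equation*}
  A'=[X,A^*]\in T_X\Orb.
\end{equation*}

\begin{lemma}
  \label{lem:J}
  The endomorphism $J$ is the anti-linear part of~$d\mu$:
  \begin{equation}
    \label{eq:J}
    Jv=\tfrac12\bigl(d\mu(v)+i\,d\mu(iv)\bigr).
  \end{equation}
  If $[A,X]=0$, then
  \begin{equation}
    \label{eq:key}
    JA'=-[\mu,A]\quad\text{and}\quad g(A',A')=\re([\mu,A],A^*).
  \end{equation}
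\end{lemma}

\begin{proof}
  The vector field $[B,X]$ is holomorphic, so applying $\bar\partial$
  to~\eqref{eq:mu} gives $\re(\bar\partial\mu(v),B)=g(v,[B,X])$.  Comparison
  with~\eqref{eq:g} proves~\eqref{eq:J}.

  If $[A,X]=0$, the elements $A-A^*$ and $-i(A+A^*)$ of~$\g$ generate the
  tangent vectors $A'$ and~$iA'$.  By equivariance,
  \begin{equation*}
    d\mu(A')=[A-A^*,\mu],\qquad i\,d\mu(iA')=[A+A^*,\mu].
  \end{equation*}
  Adding gives $JA'$.  For the last formula, put $B=-A^*$ in~\eqref{eq:g}.
\end{proof}

The next observation is needed only for~$G_2$.

\begin{lemma}
  \label{lem:rank}
  If $J^2=-1$, then for each $X\in\Orb$ the $G^{\C}$-orbit of
  $\Phi=X+\mu-X^*$ has dimension at most that of~$\Orb$.
\end{lemma}

\begin{proof}
  Since $\mu$ is Hermitian, \eqref{eq:J} gives $d\mu(v)=Jv+(Jv)^*$, so
  \begin{equation*}
    d\Phi(v)=v-v^*+Jv+(Jv)^*.
  \end{equation*}
  Using $J(iJv)=iv$, we find $d\Phi(iJv)=i\,d\Phi(v)$.  The image of~$d\Phi$
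  is therefore a complex subspace of~$\gC$.  It contains $[\g,\Phi]$ by
  equivariance, and hence contains $[\gC,\Phi]$.
\end{proof}

Since $\Orb$ is a cone, the Euler vector field~$X$ is tangent to it.  This
field detects the hyperK\"ahler potentials.

\begin{lemma}
  \label{lem:Euler}
  Suppose $g$ is positive definite and $J^2=-1$.  Then $\rho$ is a
  hyperK\"ahler potential if and only if $\mu=2JX$ on~$\Orb$.
\end{lemma}

\begin{proof}
  Let $Y$ be the $g$-gradient of~$\rho$; by \eqref{eq:g} and~\eqref{eq:mu},
  $JY=\mu$.  We have $Jd\rho=-\iota_Y\omega_J$ and
  $Kd\rho=-\iota_Y\omega_K$, so $\rho$ is a hyperK\"ahler potential exactly
  when $d\iota_Y\omega_c=2\omega_c$.  As $\omega_c$ is homogeneous of degree
  one, this says that the invariant $(1,0)$-form $\tau=\iota_{Y-2X}\omega_c$
  is closed.  If it is, Cartan's formula shows that $\tau([B,X])$ is constant
  on~$\Orb$ for each $B\in\g$.  These constants form an invariant linear
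  functional on the simple algebra~$\g$, so they vanish.  Thus $\tau=0$, that
  is, $Y=2X$.
\end{proof}

\section{Small Nilpotent Orbits and Normal Forms}
\label{sec:normal}
Dancer \& Swann~\cite{DS} showed that the nilpotent orbits of cohomogeneity
two are the classical orbits in Table~\ref{tab:orbits}, one orbit in each of
$F_4$, $E_6$, $E_7$ and~$E_8$, and the orbit of short root vectors in~$G_2$.

\begin{table}[tbp]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{lccc}
    \hline
    $\g$ & Jordan type & $\alpha_+,\ \alpha_-$ & $k^2$\\
    \hline\hline
    $\lie{su}(n)$, $n\geqslant4$ & $(2^21^{n-4})$
    & $\varepsilon_1-\varepsilon_2,\ \varepsilon_3-\varepsilon_4$ & $n/2$\\
    $\lie{sp}(n)$, $n\geqslant2$ & $(2^21^{2n-4})$
    & $2\varepsilon_1,\ 2\varepsilon_2$ & $(n+1)/2$\\
    $\lie{so}(n)$, $n\geqslant5$ & $(31^{n-3})$
    & $\varepsilon_1+\varepsilon_2,\ \varepsilon_1-\varepsilon_2$
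    & $(n-2)/2$\\
    $\lie{so}(n)$, $n\geqslant8$ & $(2^41^{n-8})$
    & $\varepsilon_1+\varepsilon_2,\ \varepsilon_3\pm\varepsilon_4$
    & $(n-2)/2$\\
    $F_4,E_6,E_7,E_8$ &
    & $\varepsilon_1+\varepsilon_2,\ \varepsilon_1-\varepsilon_2$
    & $\frac92,\,6,\,9,\,15$\\
    \hline
  \end{tabular}
  \medskip
  \caption{The orbits of cohomogeneity two for $\g\ne\g_2$, with roots in
  Bourbaki's coordinates.  The two signs in the fourth row give different
  orbits only for $n=8$.}
  \label{tab:orbits}
\end{table}

Suppose $e\in\Orb$ is such that $h=[e,e^*]$ satisfies $[h,e]=2e$.  Write
$\g(j)$ for the $j$-eigenspace of $\ad h$ on~$\gC$, and set
\begin{equation*}
  \lie p=\bigoplus_{j\geqslant0}\g(j),\qquad
  \lie u=\bigoplus_{j\geqslant1}\g(j),\qquad
  \lie n=\bigoplus_{j\geqslant2}\g(j).
\end{equation*}
The parabolic subgroup~$P$ with Lie algebra~$\lie p$ preserves~$\lie n$, and
$G^{\C}=GP$.  Hence \emph{every $G$-orbit in~$\Orb$ meets~$\lie n$}.  We may
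simplify further by using the centraliser~$L$ of~$h$ in~$G$, whose Lie
algebra is $\lie l=\g\cap\g(0)$.

First let $\alpha_+$ and $\alpha_-$ be any two orthogonal long roots, with
triples $e_\pm,f_\pm,h_\pm$.  These triples commute, because
$\alpha_+\pm\alpha_-$ are too long to be roots.  Take $e=e_++e_-$, so that
$h=h_++h_-$, and let $\g(p,q)$ be the subspace on which $\ad h_+=p$ and
$\ad h_-=q$.  As $\alpha_\pm$ are long, $\gC$ is spanned by $e_\pm$, $f_\pm$
and the $\g(p,q)$ with $|p|,|q|\leqslant1$.  In particular,
\begin{equation*}
  \lie n=\g(2)=\C e_+\oplus\C e_-\oplus\g(1,1),\qquad
  \g(1)=\g(1,0)\oplus\g(0,1).
\end{equation*}
Here $\g(1,1)\ne0$.  Indeed, the $\g(p,q)$ with $p\ne0$ generate an ideal,
hence all of~$\gC$, so they do not all commute with~$e_-$.  This forces one
of the isomorphic spaces $\g(\pm1,1)$ to be non-zero.

\begin{proposition}
  \label{prop:normal}
  The orbit $\Orb$ of $e_++e_-$ is the union of the $G$-orbits of the points
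  $X=se_++te_-$ with $s,t>0$.  At such a point,
  \begin{equation}
    \label{eq:eta}
    \eta_1=4k^2(s^2+t^2),\qquad\eta_2=8k^2(s^4+t^4).
  \end{equation}
  If $s\ne t$, the orthogonal complement of $[\lie l,X]$ in~$\lie n$ is
  $\R e_+\oplus\R e_-$.
\end{proposition}

\begin{proof}
  The complex torus moves $e$ to~$X$, and \eqref{eq:eta} follows from
  $[X,X^*]=s^2h_++t^2h_-$.

  Let $Y=ze_++we_-+Y_0$, with $Y_0\in\g(1,1)$.  Since
  $([B,X],Y^*)=(B,[X,Y^*])$, the vector $Y$ is orthogonal to $[\lie l,X]$
  exactly when
  \begin{equation*}
    [X,Y^*]=s\bar z\,h_++t\bar w\,h_-+s[e_+,Y_0^*]+t[e_-,Y_0^*]
  \end{equation*}
  is Hermitian.  The last two terms have lengths $s|Y_0|$ and $t|Y_0|$, and
  lie in the spaces $\g(1,-1)$ and $\g(-1,1)$, which are exchanged by~$*$.
  So for $s\ne t$ the condition is that $Y_0=0$ and $z,w\in\R$.

  Fix such an~$X$.  On any $L$-orbit in $\Orb\cap\lie n$, choose a point~$Y$
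  nearest to~$X$.  Then $X\perp[\lie l,Y]$, or equivalently
  $Y\perp[\lie l,X]$.  So $Y=ze_++we_-$, and using the torus we make
  $z,w\geqslant0$.  If one of these were zero, $\Orb$ would be the orbit of a
  long root vector.  Taking that vector for~$e$ gives $\lie n=\C e$, so
  $\eta_2/\eta_1^2$ would be constant on~$\Orb$, contrary to~\eqref{eq:eta}.
\end{proof}

Each such orbit therefore has cohomogeneity two, and the pairs of roots in
Table~\ref{tab:orbits} account for every orbit on Dancer \& Swann's list
outside~$G_2$.

For $G_2$, let $\alpha$ and $\beta$ be the short and long simple roots, and
name the other positive roots
\begin{equation*}
  \delta=\alpha+\beta,\quad\gamma=2\alpha+\beta,\quad
  \varphi=3\alpha+\beta,\quad\theta=3\alpha+2\beta.
\end{equation*}
Root vectors have squared length $8$ for the long roots $\beta,\varphi,\theta$
and $24$ for the short ones.  We choose their phases so that
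$[e_\delta,e_\gamma]=3e_\theta$ and $[f_\beta,e_\theta]=e_\varphi$.  Pairing
with~$e_\delta$ shows that $[e_\gamma,f_\theta]=f_\delta$, and so
$[e_\theta,f_\gamma]=e_\delta$.  For real $u,v,w$, we have
\begin{equation}
  \label{eq:norm}
  |uh_\theta+vh_\gamma+w(e_\delta+f_\delta)|^2=16(u^2+3uv+3v^2+3w^2).
\end{equation}
Take $e=e_\gamma$.  Its orbit has complex dimension~$8$, and
$\lie n=\C e_\gamma\oplus\C e_\varphi\oplus\C e_\theta$.

\begin{proposition}
  \label{prop:normal-G2}
  The orbit $\Orb$ of $e_\gamma$ is the union of the $G_2$-orbits of the
  points $X=se_\theta+te_\gamma$ with $s\geqslant0$, $t>0$.  At such a point,
  \begin{equation}
    \label{eq:eta-G2}
    \eta_1=8(s^2+3t^2),\qquad\eta_2=16(s^4+6s^2t^2+3t^4).
  \end{equation}
  If $s>0$, the orthogonal complement of $[\lie l,X]$ in~$\lie n$ is
  $\R e_\theta\oplus\R e_\gamma$.
\end{proposition}

\begin{proof}
  These points lie in~$\Orb$, as
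  $\exp(\lambda\ad e_\delta)e_\gamma=e_\gamma+3\lambda e_\theta$.  The
  group~$L$ is generated by the torus and by the $SU(2)$ of the root~$\beta$,
  which fixes~$e_\gamma$ and acts in the standard way on
  $\C e_\varphi\oplus\C e_\theta$.  This gives the orthogonal complement, and
  the normal form with $s,t\geqslant0$.  We cannot have $t=0$, because the
  orbit of~$e_\theta$ has dimension~$6$.  For $\eta_2$, apply~\eqref{eq:norm}
  to $[X,X^*]=s^2h_\theta+t^2h_\gamma+st(e_\delta+f_\delta)$.
\end{proof}

Call $X$ \emph{generic} if $s\ne t$ in Proposition~\ref{prop:normal}, or if
$s>0$ in Proposition~\ref{prop:normal-G2}.  The $G$-orbits of generic points
form a dense subset of~$\Orb$.  We regard an invariant function~$\rho$ as a
function of $s$ and~$t$, and denote its partial derivatives by subscripts.

\begin{lemma}
  \label{lem:mu}
  At a generic point, the moment map is given in the two cases by
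  \begin{alignat}{2}
    \label{eq:mu-general}
    \mu&=ah_++bh_-,&\qquad(a,b)&=(s\rho_s,\,t\rho_t)/4k^2,\\
    \label{eq:mu-G2}
    \mu&=sx\,h_\theta+ty\,h_\gamma+tx(e_\delta+f_\delta),
    &\qquad(x,y)&=(\rho_s/8,\,\rho_t/24).
  \end{alignat}
\end{lemma}

\begin{proof}
  The space $[\lie p,X]$ contains $[\lie l,X]$ and the two root vectors
  occurring in~$X$, so it equals~$\lie n$.  Hence $\Orb$ contains a
  neighbourhood of~$X$ in~$\lie n$.  Let $Z$ be the Euclidean gradient at~$X$
  of the restriction of~$\rho$ to this neighbourhood.  For $B\in\lie p$,
  \begin{equation*}
    (\mu,B)=([B,X],Z^*)=([X,Z^*],B),
  \end{equation*}
  so $\mu\equiv[X,Z^*]$ modulo~$\lie u$.  This determines~$\mu$, since
  $\lie u$ has no non-zero Hermitian elements.

  Now $Z$ is orthogonal to $[\lie l,X]$.  In the first case this gives
  $Z=(\rho_se_++\rho_te_-)/4k^2$ and $[X,Z^*]=ah_++bh_-$.  In the second,
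  $Z=xe_\theta+ye_\gamma$ and
  $[X,Z^*]=sx\,h_\theta+ty\,h_\gamma+tx\,f_\delta+sy\,e_\delta$, where
  $e_\delta\in\lie u$.
\end{proof}

\section{Potentials for Next-to-Minimal Orbits}
\label{sec:main}
We can now prove the theorem of~\cite{KS}.

\begin{theorem}[Kobak \& Swann]
  \label{thm:main}
  Let $G$ be a compact simple Lie group, acting with cohomogeneity two on a
  nilpotent orbit $\Orb\subset\gC$.
  \begin{enumerate}
  \item[(i)] Exactly one $G$-invariant compatible hyperK\"ahler metric
    on~$\Orb$ has a hyperK\"ahler potential.  For $\g\ne\g_2$ the potential
    is
    \begin{equation}
      \label{eq:rho}
      \rho=2k\sqrt{\eta_1+2\sqrt{\tfrac12\eta_1^2-k^2\eta_2}},
    \end{equation}
    with $k$ as in \eqref{eq:k} and Table~\ref{tab:orbits}, and for $\g_2$ it
    is
    \begin{equation}
      \label{eq:rho-G2}
      \rho=\sqrt8\sqrt{\eta_1+\sqrt6\sqrt{\eta_1^2-4\eta_2}}.
    \end{equation}
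  \item[(ii)] If $\g$ is $\lie{sp}(2)\cong\lie{so}(5)$,
    $\lie{su}(4)\cong\lie{so}(6)$ or $\lie{so}(8)$, or if $\Orb$ has Jordan
    type $(31^{n-3})$ in $\lie{so}(n)$, then the $G$-invariant compatible
    hyperK\"ahler metrics with a K\"ahler potential form a one-parameter
    family containing the metric of~\textup{(i)}.  In all other cases that
    metric is the only one.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For $E_8$, the table in the arXiv version of~\cite{KS} has $k^2=35/2$.
  This is a slip: the formula $k^2=(4+\dim E_+)/4$ given there, with
  $\dim E_+=56$, also yields~$15$.
\end{remark}

We first find all the K\"ahler potentials, and then pick out the
hyperK\"ahler ones.

\subsection{The General Case}
\label{sec:general}
Let $\g\ne\g_2$, let $\rho$ be an invariant function and let $X=se_++te_-$ be
generic.  All of~$\lie u$ commutes with~$X$, so
\begin{equation*}
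  T_X\Orb=\lie n+\lie u',\qquad\text{where}\quad\lie n=[\g(0),X],\quad
  \lie u'=\{A':A\in\lie u\}.
\end{equation*}
For $A\in\g(p,q)\subset\lie u$, equations \eqref{eq:key}
and~\eqref{eq:mu-general} give
\begin{equation}
  \label{eq:JA}
  JA'=-(pa+qb)A,\qquad g(A',A')=(pa+qb)|A|^2.
\end{equation}
Taking $A=e_\pm$, we see that $g$ can be positive definite only if $a,b>0$,
which we now assume.  By~\eqref{eq:JA}, $J^2=-1$ at~$X$ if and only if
\begin{equation}
  \label{eq:condition}
  (pa+qb)JA=A'\qquad\text{for all }A\in\g(p,q)\subset\lie u.
\end{equation}
When this holds, $g$ is automatically positive definite at~$X$.  Indeed, it
is so on~$\lie u'$ by~\eqref{eq:key}, and hence on $\lie n\subset J\lie u'$.
These two spaces are $g$-orthogonal by~\eqref{eq:g}, as $J\lie u'=\lie u$ is
Killing-orthogonal to~$\g(0)$.

Up to exchanging the two roots, there are three cases
of~\eqref{eq:condition}.

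\smallskip\noindent\emph{Weight $(2,0)$.}
Here $A=e_+$ and $A'=sh_+$.  By equivariance under the torus,
$d\mu(ie_+)=0$, so \eqref{eq:J} gives $2Je_+=a_sh_++b_sh_-$.  The condition,
and its counterpart for weight $(0,2)$, are
\begin{equation}
  \label{eq:20}
  aa_s=s,\quad b_s=0,\qquad bb_t=t,\quad a_t=0.
\end{equation}

\smallskip\noindent\emph{Weight $(1,1)$.}
Write $\mu=\lambda[X,X^*]+\nu h$, where $\lambda=(a-b)/(s^2-t^2)$ and
$\nu=a-\lambda s^2$.  As $L$ fixes~$h$, this formula holds with the same
$\lambda$ and~$\nu$ along the whole $L$-orbit of~$X$.  The complex subspace
$\g(1,1)$ is tangent to that orbit by Proposition~\ref{prop:normal}, so
\eqref{eq:J} gives $JA=\lambda A'$.  Since $\g(1,1)\ne0$, the condition is
\begin{equation}
  \label{eq:11}
  a^2-b^2=s^2-t^2.
\end{equation}

\smallskip\noindent\emph{Weight $(1,0)$.}
Now $A'=s[e_+,A^*]$ is again in $\g(1,0)$, and
$A''=-s^2[e_+,[f_+,A]]=-s^2A$.  Applying \eqref{eq:JA} to~$A'$ gives
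$s^2JA=aA'$.  The condition and its counterpart are
\begin{equation}
  \label{eq:10}
  a^2=s^2\ \text{ if }\g(1,0)\ne0,\qquad b^2=t^2\ \text{ if }\g(0,1)\ne0.
\end{equation}

\smallskip
If \eqref{eq:20}--\eqref{eq:10} hold for $s\ne t$, then by continuity they
hold for all $s,t>0$.  Their positive solutions are therefore
\begin{equation}
  \label{eq:ab}
  a=\sqrt{s^2+c},\qquad b=\sqrt{t^2+c},
\end{equation}
where $c\geqslant0$ is a constant, which is arbitrary if $\g(1)=0$ and is
zero otherwise.  Up to an additive constant, $\rho$ is then
\begin{equation}
  \label{eq:rho-c}
  \rho_c=F(s^2)+F(t^2),\qquad\text{where}\quad
  \frac{dF}{du}=\frac{2k^2\sqrt{u+c}}u.
\end{equation}
In particular we may take $\rho_0=4k^2(s+t)$, which is~\eqref{eq:rho}
by~\eqref{eq:eta}.

Conversely, each permitted $\rho_c$ defines a hyperK\"ahler metric on all
of~$\Orb$.  By~\eqref{eq:eta}, $s^2$ and~$t^2$ are the numbers $u\pm\sqrt w$,
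for certain polynomials $u,w$ in $\eta_1,\eta_2$.  The sum
$F(u+\sqrt w)+F(u-\sqrt w)$ is even in~$\sqrt w$, so is analytic in $(u,w)$
even at $w=0$.  Thus $\rho_c$ is smooth.  We have $J^2=-1$ and $g>0$ on a
dense set, so $J^2=-1$ and $g\geqslant0$ everywhere, and $g$ is
non-degenerate because $J$ is invertible.  Different values of~$c$ give
different metrics, by~\eqref{eq:JA}.

It remains to see when $\g(1)=0$, that is, when all eigenvalues of $\ad h$
are even.  In a classical algebra this means that all Jordan blocks have the
same parity.  In Table~\ref{tab:orbits} this selects $(2^2)$ in $\lie{su}(4)$
and $\lie{sp}(2)$, $(2^4)$ in $\lie{so}(8)$, and $(31^{n-3})$: exactly the
orbits listed in~(ii).  Each of $F_4$, $E_6$, $E_7$ and $E_8$ has a root of
the form $\frac12(\varepsilon_1+\varepsilon_2\pm\dotsb)$, and its root space
lies in~$\g(1)$.

\begin{remark}
  \label{rem:minimal}
  With $e_-$ deleted, the same calculation applies to the minimal orbit, that
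  of~$e_+$.  Here $\lie n=\C e_+$, $X=se_+$ and $\mu=ah_+$, and the conditions
  $aa_s=s$ and $a^2=s^2$ are met by $a=s$.  So $2k|X|$ is a K\"ahler
  potential for a compatible hyperK\"ahler metric on the minimal orbit, as is
  well known~\cite{KS-Wolf}.
\end{remark}

\subsection{The Exceptional Case $G_2$}
\label{sec:G2}
Suppose that $\rho$ is invariant, with $g$ positive definite and $J^2=-1$.
Let $X=se_\theta+te_\gamma$ be generic, so that $\mu$ is given
by~\eqref{eq:mu-G2}.

Both $e_\beta$ and $e_\varphi$ commute with~$X$, and $e_\beta'=-se_\varphi$
and $e_\varphi'$ are non-zero.  On the pair $(h_\theta,h_\gamma)$, the
root~$\beta$ takes the values $(1,0)$ and $\varphi$ takes the values $(1,3)$.
Neither of $\varphi\pm\delta$ is a root.  So \eqref{eq:key} gives
\begin{gather*}
  g(e_\beta',e_\beta')=8sx,\qquad g(e_\varphi',e_\varphi')=8(sx+3ty),\\
  Je_\varphi'=-(sx+3ty)e_\varphi=\frac{sx+3ty}s\,e_\beta'.
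\end{gather*}
Thus $x$ and $sx+3ty$ are positive, and since $J$ is an isometry,
\begin{equation}
  \label{eq:G2-1}
  x(sx+3ty)=s.
\end{equation}
This is the first of the equations found by computer in~\cite{KS}.

In place of the others we use Lemma~\ref{lem:rank}.  If an element
of~$\g_2^{\C}$ is not nilpotent, its centraliser lies in that of its
semi-simple part, a proper Levi subalgebra, of dimension at most~$4$.  Its
orbit then has dimension at least~$10$.  As $\dim_{\C}\Orb=8$, it follows that
$\Phi=X+\mu-X^*$ is nilpotent.  Hence $0=(\Phi,\Phi)=|\mu|^2-2|X|^2$, which
by~\eqref{eq:norm} reads
\begin{equation*}
  sx(sx+3ty)+3t^2(x^2+y^2)=s^2+3t^2.
\end{equation*}
In view of~\eqref{eq:G2-1}, this is
\begin{equation}
  \label{eq:G2-2}
  x^2+y^2=1.
\end{equation}

Equations \eqref{eq:G2-1} and~\eqref{eq:G2-2} give $y(3tx-sy)=0$.  If $y$
vanished on an open set, then by torus invariance $\rho$ would be constant on
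an open piece of a complex curve $z\mapsto se_\theta+ze_\gamma$,
contradicting $g>0$.  So $3tx=sy$ throughout, and
$(x,y)=(s,3t)/\sqrt{s^2+9t^2}$.  Up to an additive constant,
\begin{equation*}
  \rho=8\sqrt{s^2+9t^2}.
\end{equation*}
This is~\eqref{eq:rho-G2}, since $\eta_1^2-4\eta_2=384t^4$
by~\eqref{eq:eta-G2}.

To show that this function does give a hyperK\"ahler metric, it is now enough
to exhibit some invariant compatible metric with a K\"ahler potential.
Consider the standard inclusion $\g_2\subset\lie{so}(7)$ and the orthogonal
projection $\pi\colon\lie{so}(7,\C)\to\g_2^{\C}$.  The vector $e_\gamma$ is
the sum of a long root vector~$E$ and a short root vector of
$\lie{so}(7,\C)$.  So $\pi(E)$ has weight~$\gamma$ and is not orthogonal
to~$e_\gamma$, whence $\pi(E)\in\Orb$.  Thus $\pi$ maps $U=G_2^{\C}\cdot E$
onto~$\Orb$.  The minimal orbit of $\lie{so}(7,\C)$ contains~$U$ and also has
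dimension~$8$, so $U$ is open in it and $\pi\colon U\to\Orb$ is a covering.
As $\Orb$ is simply connected \cite[\S8.4]{CM}, this map is an isomorphism.

The Killing form of $\lie{so}(7)$ restricts to a positive multiple of that
of~$\g_2$, and $Y-\pi Y$ is Killing-orthogonal to $[A,B]$ for
$A,B\in\g_2^{\C}$.  So $\pi$ identifies the two complex symplectic forms up
to a positive constant.  After rescaling, the structure of
Remark~\ref{rem:minimal} restricted to~$U$ is the one required.  This
completes the classification of the metrics with K\"ahler potential.

\subsection{Uniqueness of HyperK\"ahler Potentials}
\label{sec:unique}
An invariant hyperK\"ahler potential is in particular a K\"ahler potential,
so up to a constant it is one of the functions found above.  Each of these is
unchanged when $X$ is multiplied by a unit complex number.  The same is then
true of~$\mu$, and \eqref{eq:J} gives $2JX=d\mu(X)$.  By
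Lemma~\ref{lem:Euler}, we have a hyperK\"ahler potential precisely when $\mu$
is homogeneous of degree one.  This is so for \eqref{eq:rho}
and~\eqref{eq:rho-G2}, which are themselves homogeneous of degree one.
By~\eqref{eq:ab}, it fails for $\rho_c$ when $c>0$.  This proves
Theorem~\ref{thm:main}. \qed

\end{document}
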